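\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{defin}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\SMALL}{\mathit{SMALL}}

\title{Finding a Hamilton cycle at the threshold in $O(\log\log n)$ parallel time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized parallel algorithm \emph{PRE}, which runs for $O(\log\log n)$ steps on a CRCW PRAM with polynomially many processors. For every $p$, on input $G(n,p)$ or $D(n,p)$, with high probability it finds either a Hamilton cycle or a vertex whose degree rules one out. It also finds a Hamilton cycle at the hitting time of the random graph and digraph processes. This answers a question of Frieze, who asked for a running time polynomial in $\log\log n$ at the Hamiltonicity threshold. The earlier algorithms that are this fast, due to Frieze and to MacKenzie and Stout, are for constant $p$.
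\end{abstract}

\section{Introduction}\label{sec-intro}

In random graphs, Hamiltonicity is typically decided by the minimum degree. Call a vertex \emph{deficient} if it has degree at most $1$ in a graph, or in-degree or out-degree $0$ in a digraph. Koml\'os and Szemer\'edi \cite{KS} and Bollob\'as \cite{B} showed that $G(n,p)$ becomes Hamiltonian at $p=(\ln n+\ln\ln n+O(1))/n$, where its last deficient vertices disappear. If the edges are inserted in a random order, then with high probability the two events happen at the same step \cite{AKS,B}. Frieze \cite{F88} proved the same for the random digraph $D(n,p)$, whose threshold is $p=(\ln n+O(1))/n$.

The sequential complexity of finding the cycle is well understood. Angluin and Valiant \cite{AV} gave a fast algorithm for $p\ge C\ln n/n$, and Bollob\'as, Fenner and Frieze \cite{BFF} reached the threshold in polynomial time. Optimal running times were obtained by Nenadov, Steger and Su \cite{NSS} and by Anastos \cite{A1}. Algorithms that are always correct and are fast in expectation were given, for decreasing values of $p$, by Gurevich and Shelah \cite{GS}, Thomason \cite{T}, Alon and Krivelevich \cite{AK}, and Anastos \cite{A2}.

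Less is known about parallel algorithms. In 1987 Frieze \cite{F87} showed that for constant $p$ a Hamilton cycle can be found on a PRAM in time $O((\log\log n)^2)$; see also \cite{CRT}. MacKenzie and Stout \cite{MS} improved the time to $O(\log^*n)$, again for constant $p$. Sparser graphs have been studied in the distributed setting, with much larger time bounds. Turau's algorithm \cite{Tu} takes $O(\log n)$ rounds when $p\gg n^{-1/2}\log^{3/2}n$, and that of Ghaffari and Li \cite{GL} takes $2^{O(\sqrt{\log n})}$ rounds when $p\ge C\ln n/n$. In the section on algorithms of his bibliography \cite{Fbib}, Frieze poses the following problem:
\begin{quote}
\emph{Is there a PRAM algorithm that uses a polynomial number of processors and polyloglog (or better) rounds and finds a Hamilton cycle in $G_{n,p}$ at the threshold for Hamiltonicity?}
\end{quote}

One difficulty is that so fast an algorithm cannot recognize a Hamilton cycle. Given a string of bits, form two parallel tracks that cross at every bit equal to $1$, and close them up. The result is a single cycle exactly when the string has odd parity. Hence, by the lower bound of Beame and H{\aa}stad \cite{BH}, telling one cycle from two takes time $\Omega(\log n/\log\log n)$ with polynomially many processors. This stands in the way of the usual plan of finding a cycle factor and then merging its cycles.

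We answer the question in the affirmative, for graphs and for digraphs.

\begin{thm}\label{main}
There is a randomized CRCW PRAM algorithm which, given $p$ and a graph or digraph $G$ on $n$ vertices, runs in time $O(\log\log n)$ on $n^2\log^{O(1)}n$ processors, and returns a Hamilton cycle of $G$, a deficient vertex of $G$, or ``failure''. If $G\sim G(n,p)$ or $G\sim D(n,p)$, then the probability of ``failure'' is $o(1)$, uniformly in $p\in[0,1]$.
\end{thm}

\begin{thm}\label{hitting}
With $n^{O(1)}$ processors, the conclusion of Theorem \ref{main} holds for an algorithm that is not given $p$. Moreover, if $G$ is the first member of the random graph or digraph process that has no deficient vertex, then this algorithm, given only $G$, finds a Hamilton cycle with high probability.
\end{thm}

In the range treated by Alon and Krivelevich, their algorithm can be placed behind ours to remove the possibility of failure.

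\begin{thm}\label{exact}
Let $p\ge70n^{-1/2}$. There is a randomized CRCW PRAM algorithm with polynomially many processors which always finds a Hamilton cycle or determines that there is none, and whose expected running time on $G(n,p)$ is $O(\log\log n)$.
\end{thm}

Our starting point is the scheme of \cite{AK}, which in turn builds on \cite{T}. There the vertices of small degree are first given two neighbours each, and once most of the graph is covered, each remaining vertex is inserted by a \emph{bounded} number of P\'osa rotations \cite{P}. A bounded number of rotations takes constant time, and many such insertions can be made at once if they affect different paths. At the threshold, however, a bounded number of rotations produces only polylogarithmically many endpoints. We therefore prepare $n/\log^{O(1)}n$ vertices, called ports, any one of which will do for the final extension.

The algorithm \emph{PRE} (parallel rotation extension) has three parts:
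\begin{itemize}
\item \emph{PRE1} deals with the vertices of small degree, and supplies every other vertex with lists of independent random neighbours.
\item \emph{PRE2} builds a \emph{router}. This is a small subgraph that can join its ports in any required pattern while covering all of its own vertices.
\item \emph{PRE3} covers the rest of the graph by short paths, rotates their loose ends onto ports, and has the router join the paths in the order of their labels. The result is a single cycle by construction, so it never has to be traversed.
\end{itemize}

Several known ideas go into this. Subdivided sorting networks were used to build spanning structures in \cite{KLOP,HMMP,DMMPS}. Since we have no time to simulate a sorting network, we use Valiant's randomized routing \cite{V} and absorb the unused parts of the network. Our absorbers are of the kind used by Montgomery \cite{M} and, in digraphs, by Ferber, Nenadov, Noever, Peter and \v{S}kori\'c \cite{FNNPS}. Our matching subroutine combines Luby's algorithm \cite{L} with the fact that expanders have short augmenting paths, as in \cite{Mo}.

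Section \ref{sec-pre} fixes the model and the notation. Section \ref{sec-alg} describes \emph{PRE} and shows that its answers are correct. Section \ref{sec-an} bounds its running time and its probability of failure, and proves the three theorems. Section \ref{sec-rem} lists some remaining questions.

\section{Preliminaries}\label{sec-pre}

We assume that $n$ is large, and we ignore rounding where it does not matter. The vertex set of $G$ is $[n]$. When building paths we view a graph as a digraph with both orientations of each edge. Distances refer to the underlying undirected graph. We use the following parameters:
\begin{itemize}
\item $L=\ln n$ and $d=L/2000$;
\item $t=2^m$, the power of two with $n/(2L^{11})<t\le n/L^{11}$;
\item $\ell$, the integer with $\ell\equiv1\pmod4$ and $nL\le2^\ell<16nL$;
\item $q=(\ell+1)/2$, an odd integer smaller than $L$.
\end{itemize}

Our machine is the randomized priority CRCW PRAM with words of $O(\log n)$ bits. When several processors write to a cell, the one with the least index succeeds. The input is an adjacency matrix, and a Hamilton cycle is returned as an array of successors. Random choices are made with precision $n^{-A}$ for a sufficiently large constant $A$, and we neglect the resulting error. Three standard facts will be used:
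\begin{itemize}
\item[(F1)] The first marked cell of an array can be found in constant time, with one processor per cell.
\item[(F2)] Given disjoint directed paths and cycles with $L^{O(1)}$ vertices each, every vertex can learn its whole component in time $O(\log L)$, by pointer jumping. A component exceeding the assumed size is detected in the same time.
\item[(F3)] A list of $L^{O(1)}$ items can be sorted in time $O(\log L)$ by $L^{O(1)}$ processors.
\end{itemize}

Most conflicts between simultaneous choices will be settled in the following way.

\begin{defin}
A \emph{contest} consists of a forbidden set and a sequence of sets, called \emph{candidates}. A candidate \emph{wins} if it is nonempty and is disjoint from the forbidden set and from all earlier candidates.
\end{defin}

The winners are pairwise disjoint. They are found in constant time, by letting every candidate write its index to all of its elements.

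\begin{lemma}\label{contest}
Suppose that the candidates of a contest are divided into at most $n$ groups, each with at least $d$ members. Suppose that each candidate loses with probability at most $\eta=o(1)$, whatever the earlier candidates are. Then with probability $1-n^{-\omega(1)}$ at least half of the members of every group win.
\end{lemma}

\begin{proof}
In a group of size $s\ge d$, more than half of the members lose with probability at most $2^s\eta^{s/2}=n^{-\omega(1)}$.
\end{proof}

In a \emph{Luby round} on a graph, the vertices draw independent random priorities. Each vertex that beats all of its neighbours is selected, and the selected vertices and their neighbours are deleted.

\begin{lemma}[Luby \cite{L}; in this form, \cite{MRSZ}]\label{luby}
A Luby round deletes, in expectation, at least half of the edges.
\end{lemma}

\section{The \emph{PRE} algorithm}\label{sec-alg}

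\emph{PRE} runs \emph{PRE1}, \emph{PRE2} and \emph{PRE3} in this order. Whenever an instruction cannot be carried out, for instance because a group of candidates has no winner, it returns \emph{``failure''}.

\subsection{\emph{PRE1}}

This part gives each vertex $v$ an \emph{out-list} and an \emph{in-list}. Every entry of the out-list is an out-neighbour of $v$ or $v$ itself, and similarly for the in-list. Repetitions are allowed.

\medskip\noindent\textbf{Description of \emph{PRE1}:}
\begin{itemize}
\item[\textbf{Step 1.}] If $G$ has a deficient vertex, return it. Otherwise, fail if $p<(L-\ln L)/n$. If $p>2L/n$, keep each edge independently with probability $2L/(np)$, and replace $p$ by $2L/n$. Fail if some vertex is now deficient or has more than $L^2$ neighbours.

\item[\textbf{Step 2.}] Each ordered pair $(u,v)$ has two counters: the number of copies of $v$ in the out-list of $u$, and the number of copies of $u$ in the in-list of $v$. A potential edge thus owns $j$ counters, where $j=4$ for graphs and $j=2$ for digraphs. Let $\lambda=0.99L/n$.

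For each edge of $G$ independently, with probability $(1-e^{-\lambda})/p$ draw its counters as independent $\mathrm{Poisson}(\lambda/j)$ variables conditioned not to be all zero. Draw the counters of the pairs $(v,v)$ as independent $\mathrm{Poisson}(\lambda/j)$ variables. Set all other counters to zero. Fail if some counter exceeds $2$. Put every list in a uniformly random order.

\item[\textbf{Step 3.}] Let $\SMALL$ be the set of vertices having a list with fewer than $L/100$ entries, and let $V=[n]\setminus\SMALL$. Each $v\in\SMALL$ is to pick an in-neighbour $v^-\in V$ and an out-neighbour $v^+\in V$, distinct from each other and from all vertices picked earlier.

This is done in five rounds. In each round, a vertex that is still waiting makes its choice if no waiting vertex with a smaller label is within distance $2$ of it. Let $F=\{(v^-,v^+):v\in\SMALL\}$.

\item[\textbf{Step 4.}] Delete the members of $\SMALL$ from the lists of the vertices of $V$. Divide the first $10d$ entries of each list into \emph{blocks} $1,\dots,10$, of $d$ entries each.
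\end{itemize}

We regard the members of $F$ as prescribed arcs. It remains to find a directed Hamilton cycle on $V$ that contains all of them.

\subsection{The subroutine \emph{MATCH}}

The input consists of sets $X,Y\subseteq V$ of equal size and a block number. Form a bipartite graph $B$ on disjoint copies of $X$ and $Y$, in which $xy$ is an edge if $y$ is in that block of the out-list of $x$, or $x$ is in that block of the in-list of $y$. Let $r=200$.

\medskip\noindent\textbf{Description of \emph{MATCH}:}
\begin{itemize}
\item[\textbf{Step 1.}] Fail if $B$ has a degree above $L^2$. Start with the empty matching $M$.
\item[\textbf{Step 2.}] Perform phases $0,1,\dots,150$. In phase $0$ the \emph{eligible paths} are the edges of $B$. In later phases they are the $M$-augmenting paths with at most $r$ vertices on each side. In each phase, run $C\ln L$ Luby rounds on the intersection graph of the eligible paths, where $C$ is a large constant, and augment $M$ along all selected paths.
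\item[\textbf{Step 3.}] Return $M$, viewed as a partial injection $\varphi$ from $X$ to $Y$.
\end{itemize}

Each pair $(x,\varphi(x))$ is an arc of $G$ or a loop.

\subsection{\emph{PRE2}}

We first define a digraph $N$ that depends only on $n$. A \emph{butterfly} has the vertices $(j,w)$ with $0\le j\le2m$ and $w\in\{0,1\}^m$. It has an arc from $(j-1,w)$ to $(j,w')$ whenever $w$ and $w'$ agree outside coordinate $j$, taken modulo $m$. For all $w,z,w'$ there is a unique path from $(0,w)$ through $(m,z)$ to $(2m,w')$. We identify $\{0,1\}^m$ with $\{0,\dots,t-1\}$.

Take $L^3$ disjoint butterflies. For each $w$, add a vertex $\alpha_w$ with an arc to every copy of $(0,w)$, and a vertex $\beta_w$ with an arc from every copy of $(2m,w)$. This digraph has at most $6L^4t$ arcs. Now replace each of its vertices by a directed path with one vertex for each incident arc, the vertices for incoming arcs coming first. The result is $N$.

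The \emph{in-port} $w$ is the first vertex of the path that replaces $\alpha_w$, and the \emph{out-port} $w$ is the last vertex of the path that replaces $\beta_w$. All in-degrees and out-degrees in $N$ are at most $2$, and $N$ has at most $L^5t$ vertices and arcs in total. Disjoint paths from vertices $\alpha_w$ to vertices $\beta_{w'}$ give disjoint paths in $N$ between the corresponding ports.

\medskip\noindent\textbf{Description of \emph{PRE2}:}
\begin{itemize}
\item[\textbf{Step 1.}] Apply \emph{MATCH} with $X=Y=V$ to blocks $1,2,3,4$, obtaining $\varphi_1,\dots,\varphi_4$. A \emph{word} is a sequence $j_1,\dots,j_\ell$ with $j_i\in\{1,2\}$ for odd $i$ and $j_i\in\{3,4\}$ for even $i$. A sequence $u_0,\dots,u_\ell$ of distinct vertices is a \emph{straight connector} if, for some word, $u_i=\varphi_{j_i}(u_{i-1})$ for all $i$. It is a \emph{zigzag connector} if the same holds with $\varphi_{j_i}^{-1}$ in place of $\varphi_{j_i}$ for even $i$. For each type and each pair $(u,v)$, store one connector from $u$ to $v$, if there is one.

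\item[\textbf{Step 2.}] Place the vertices of $N$ in $V$ by a contest. Each of them draws $d$ uniformly random elements of $[n]$ as its candidates, and takes its first winner. The members of $\SMALL$ and the ends of the arcs of $F$ are forbidden.
\end{itemize}

Each of the next three steps makes a number of \emph{requests}. A request specifies a type of connector and two blocks. Its $i$th candidate is the vertex set of the stored connector of that type from the $i$th entry of the first block to the $i$th entry of the second. The candidate is empty if no connector is stored. All requests of a step enter one contest, in which the ends of $F$ and all vertices taken in earlier steps are forbidden. Each request takes its first winner.

To \emph{join $x$ to $y$} means to request a straight connector, using a block of the out-list of $x$ and a block of the in-list of $y$. This gives a directed path from $x$ to $y$.

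\begin{itemize}
\item[\textbf{Step 3.}] For every arc $(x,y)$ of $N$, join $x$ to $y$. Use blocks $5$ and $6$, so that no block is used twice. We now have a subdivision of $N$ in $G$. Its \emph{pieces} are the vertices of $N$ and the connectors taken in this step. The pieces are disjoint directed paths, and we fix an order on them in advance.

\item[\textbf{Step 4.}] For every piece $P$, with first vertex $a$ and last vertex $b$, request a zigzag connector, using block $7$ of the in-list of $a$ and block $7$ of the out-list of $b$. Name its vertices $x_0,y_0,x_1,y_1,\dots,x_{q-1},y_{q-1}$, in order. Then $G$ contains the arcs
\[
(x_0,a),\qquad(b,y_{q-1}),\qquad(x_i,y_i)\ \ (0\le i<q),\qquad(x_i,y_{i-1})\ \ (1\le i<q).
\]
Call $x_0$ the \emph{entrance} of $P$, and $y_{q-2}$ its \emph{exit}.

\item[\textbf{Step 5.}] Use block $8$ for the following. For every piece and every $i\ne q-2$, join $y_i$ to $x_{i+2}$, with indices modulo $q$. These paths and the zigzag connector form the \emph{absorber} of the piece. Also join the exit of each piece to the entrance of the next one, out-port $0$ to the first entrance, and the last exit to in-port $0$.
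\end{itemize}

The \emph{router} consists of all vertices taken in Steps 2--5.

\begin{lemma}\label{absorb}
For every piece $P$ there are two directed paths from its entrance to its exit. One covers exactly its absorber, and the other covers exactly its absorber and $P$.
\end{lemma}

\begin{proof}
Write $\Rightarrow$ for a path found in Step 5. The first path is
\[
x_0\to y_0\Rightarrow x_2\to y_2\Rightarrow x_4\to\dots\Rightarrow x_{q-2}\to y_{q-2}.
\]
It visits every index, since $q$ is odd. The second path is
\[
x_0\to P\to y_{q-1}\Rightarrow x_1\to y_0\Rightarrow x_2\to y_1\Rightarrow\dots\Rightarrow x_{q-1}\to y_{q-2}.\qedhere
\]
\end{proof}

\subsection{\emph{PRE3}}

Call the ports numbered $1,\dots,t/2$ \emph{main}, and those numbered $t/2+1,\dots,t-1$ \emph{spare}. Let $U$ be the set of vertices of $V$ that are neither in the router nor ends of arcs of $F$.

\medskip\noindent\textbf{Description of \emph{PRE3}:}
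\begin{itemize}
\item[\textbf{Step 1.}] Apply \emph{MATCH} to block $9$, where $X$ consists of $U$ and the main out-ports, and $Y$ consists of $U$ and the main in-ports. The arcs $(x,\varphi(x))$ divide $X\cup Y$ into directed paths and cycles. Fail if one of these has more than $2L^{13}$ vertices. In each cycle, including each loop, delete the arc entering its least vertex. Add the arcs of $F$ as further paths.

A path that runs from an out-port to an in-port is a \emph{donor}. The last vertex of a path is a \emph{loose finish} if it is not an in-port. The first vertex of a path is a \emph{loose start} if it is not an out-port.

\item[\textbf{Step 2.}] Grow a tree of rotations from each loose finish and each loose start. All trees grow together for $13$ levels, with one contest on the set of donors for each level.

In the tree of a loose finish, each node $x$ of the current level reads block $10$ of its out-list. An entry $z$ gives the candidate $\{Q\}$ if $z$ is an inner vertex of a donor $Q$, and the empty candidate otherwise. Donors named at earlier levels are forbidden. If the candidate wins, the predecessor of $z$ on $Q$ becomes a child of $x$. The corresponding \emph{rotation} deletes the arc of $Q$ entering $z$ and adds the arc $(x,z)$.

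The tree of a loose start is defined symmetrically. It uses in-lists, the child is the successor of $z$, and the rotation deletes the arc of $Q$ leaving $z$ and adds $(z,x)$.

\item[\textbf{Step 3.}] The nodes at depth $13$ read block $10$ in the same way, and one more contest is held. An entry $z$ now gives the candidate $\{z\}$ if $z$ is a spare in-port (for a loose finish) or a spare out-port (for a loose start), and the empty candidate otherwise. Each tree takes its first winner. It performs the $13$ rotations on the branch leading to that winner, and then extends the path by the arc to or from the port.

\item[\textbf{Step 4.}] Every path now runs from an out-port to an in-port; see Lemma \ref{sound}. Add a notional path from out-port $0$ to in-port $0$. Order the paths cyclically by the numbers of their out-ports. For each path, create a \emph{demand} $(w,w')$, where $w$ is its in-port and $w'$ is the out-port of the next path.

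\item[\textbf{Step 5.}] Divide the butterflies into $L$ groups of $L^2$. In each group, each demand $(w,w')$ picks a uniformly random butterfly and a uniformly random $z\in\{0,1\}^m$, and considers the route from $(0,w)$ through $(m,z)$ to $(2m,w')$. It keeps the first of its routes that meets no other route. This gives a path in the subdivision of $N$ from in-port $w$ to out-port $w'$.

\item[\textbf{Step 6.}] Realize the notional path by going through all the absorbers in order. For a piece used in Step 5 take the first path of Lemma \ref{absorb}, and for every other piece take the second. Replace each arc $(v^-,v^+)\in F$ by the path $v^-,v,v^+$. Return the union of all the paths.
\end{itemize}

\begin{lemma}\label{sound}
For every input and every value of $p$, if \emph{PRE} completes \emph{PRE3}, then it returns a Hamilton cycle of $G$.
\end{lemma}

\begin{proof}
Each donor is cut at most once in Step 3, into a prefix that starts at an out-port and a suffix that ends at an in-port. Regard the spare out-ports that were taken as further prefixes, and the spare in-ports that were taken as further suffixes.

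The tree of a loose finish adds one arc from that finish to a suffix, and otherwise adds arcs from prefixes to suffixes. The tree of a loose start adds one arc from a prefix to that start, and otherwise does the same. Every prefix and every loose finish gets exactly one outgoing arc, and every suffix and every loose start gets exactly one incoming arc. So no cycle is created, and after Step 3 we have disjoint paths from out-ports to in-ports, each made of at most three old paths or parts of paths. They contain $U$ and all arcs of $F$, and they meet the router only at their ends.

The paths found in Step 5 are disjoint, and each is a union of pieces. They contain every port at which a path of Step 4 starts or ends. By Lemma \ref{absorb}, the inner vertices of the path realized in Step 6 are exactly the remaining vertices of the router. The demands link all the paths in one cyclic order, so we get a directed Hamilton cycle on $V$ containing $F$. The final replacement inserts the vertices of $\SMALL$ and leaves only arcs of $G$.
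\end{proof}

\section{Time complexity and probability of failure of \emph{PRE}}\label{sec-an}

By Lemma \ref{sound}, Theorem \ref{main} follows once we bound the resources used and show that each of the three parts fails with probability $o(1)$.

\subsection{Running time}

\begin{lemma}\label{time}
\emph{PRE} can be run in time $O(\log L)$ on $n^2L^{O(1)}$ processors.
\end{lemma}

\begin{proof}
In \emph{PRE1}, a deficient vertex is detected by (F1). To list the neighbours of a vertex, merge the sorted lists of its neighbours in $\sqrt n$ intervals of length $\sqrt n$, which are computed recursively. The lists are kept as linked lists, and a merge only has to link each nonempty interval to the next one. By (F1) this takes constant time, with $n$ processors for each level of the recursion, and there are $O(\log L)$ levels. The degree test and the lists of Step 2 are then handled by (F2) and (F3). Each round of Step 3 takes constant time.

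In \emph{MATCH}, each vertex lies on $L^{O(1)}$ eligible paths. Hence each Luby round takes constant time on $nL^{O(1)}$ processors, and there are $O(\log L)$ rounds.

In Step 1 of \emph{PRE2}, we compute the walk from every vertex along every word by doubling. That is, we obtain the walks for an interval of positions by concatenating those for its two halves. This takes $O(\log\ell)$ rounds on $n2^\ell L^{O(1)}$ processors. Each of the other steps of \emph{PRE2} is a single contest.

\emph{PRE3} consists of one call to \emph{MATCH}, $14$ contests, and a bounded number of uses of (F1) and (F2). The paths to which (F2) is applied have $O(L^{13})$ vertices. The vertices of a route are given explicitly by $w$, $z$ and $w'$, and intersections between routes are detected by concurrent writing. The path of Step 6 is long, but the successor of each of its vertices depends only on whether one particular piece was used.
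\end{proof}

\subsection{Probability of failure of \emph{PRE1}}

If $p<(L-\ln L)/n$, then with high probability $G$ has a deficient vertex, and the algorithm returns one. If $p\ge2L/n$, then after the thinning in Step 1 we have a random graph or digraph with edge probability $2L/n$, which with high probability has none. We may therefore assume that
\[
(L-\ln L)/n\le p\le2L/n .
\]
All estimates below are uniform in this range. For the analysis, we imagine that the lists are drawn even if the algorithm has already stopped.

\begin{lemma}\label{pre1}
\emph{PRE1} fails with probability $o(1)$, and with high probability $|\SMALL|\le n^{0.9}$.
\end{lemma}

\begin{proof}
By construction, the counters are independent $\mathrm{Poisson}(\lambda/j)$ variables. So with high probability none exceeds $2$. Also, with high probability no vertex has more than $L^2$ neighbours.

The length of a list is a Poisson variable with mean $\mu\ge0.2475L$. It is at most $s=L/100$ with probability at most
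\[
e^{-\mu}(e\mu/s)^s\le n^{-0.2475}(24.75e)^{L/100}\le n^{-0.205}.
\]
Hence a given vertex is in $\SMALL$ with probability at most $n^{-0.2}$, and the bound on $|\SMALL|$ follows from Markov's inequality.

Call a vertex \emph{tiny} if it has fewer than $20$ in-neighbours or fewer than $20$ out-neighbours. This has probability $n^{-1+o(1)}$. Both estimates remain valid if we disregard all pairs inside a fixed set of bounded size, and the resulting events for different vertices of that set are then independent. The expected number of subtrees of $G$ of any bounded size is $nL^{O(1)}$. It follows that, with high probability:
\begin{itemize}
\item no subtree with at most $11$ vertices contains six members of $\SMALL$, since the expected number of such trees is at most $n^{1-1.2+o(1)}$;
\item no tiny vertex is within distance $2$ of another vertex that is in $\SMALL$, by the same bound;
\item in the directed case, no vertex has both in-degree and out-degree at most $1$, since the expected number of such vertices is $n^{-1+o(1)}$.
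\end{itemize}

Suppose that these properties hold and that there is no deficient vertex. Link two members of $\SMALL$ if they are within distance $2$, and call the resulting components clusters. A cluster has at most five members, so five rounds suffice in Step 3, and different clusters do not compete for neighbours. A vertex that is alone in its cluster has an in-neighbour and a different out-neighbour, both in $V$. A vertex in a larger cluster is not tiny, and at most $4+8$ of its neighbours are in $\SMALL$ or were picked by others. Thus Step 3 succeeds.

Finally, the neighbours in $\SMALL$ of a given vertex all lie in one cluster. So each list loses at most $10$ entries in Step 4, and keeps at least $L/100-10\ge10d$.
\end{proof}

Now condition on the lengths of all lists, on the lists of the members of $\SMALL$, on the positions and values of all entries that lie in $\SMALL$, and on all edges of $G$ that touch $\SMALL$. This determines $V$, and it determines $F$ whenever Step 3 succeeds. Given the counters, the potential edges whose counters are all zero are present independently, each with the same fixed probability. Hence, under this conditioning,
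\begin{equation}\label{iid}
\text{the entries of the blocks are independent and uniformly distributed on $V$.}
\end{equation}
We do not condition on the outcome of the tests in Steps 1 and 2. It suffices to show that \emph{PRE2} and \emph{PRE3} succeed with high probability for lists satisfying \eqref{iid}, when $V$ and $F$ are fixed and $|F|=n-|V|\le n^{0.9}$.

\subsection{The output of \emph{MATCH}}

\begin{lemma}\label{match}
Suppose that $|X|=|Y|\ge n/2$, and that $X$ and $Y$ do not depend on the block used. With high probability, \emph{MATCH} leaves at most $n/L^{30}$ vertices of each side uncovered. Conditioned on its size, the matching returned is uniformly distributed among all matchings of that size in the complete bipartite graph between $X$ and $Y$.
\end{lemma}

\begin{proof}
The distribution of $B$ is invariant under permuting $X$ and permuting $Y$, and \emph{MATCH} treats the vertices of each side symmetrically. This proves the second statement.

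With high probability all degrees of $B$ are at most $L^2$. We claim that with high probability $B$ also has the following property:
\begin{itemize}
\item[$(P)$] Every set $S$ contained in one side, with $|S|\ge n/L^{31}$, satisfies
\[
|N_B(S)|\ge\min\bigl\{L^{1/2}|S|,\ |X|-n/L^{1/4}\bigr\}.
\]
\end{itemize}
If a set of size $s$ violates $(P)$, then each of its $ds$ entries avoids the complement of $T=N_B(S)$ in the other side, and this complement has at least $n/L^{1/4}$ vertices. For fixed $S$ and $T$, this has probability at most $\exp(-ds/L^{1/4})=\exp(-\Omega(sL^{3/4}))$. There are only $\exp(O(sL^{1/2}\ln L))$ choices of $S$ and $T$, so the claim follows.

Consider one phase. The intersection graph has $nL^{O(1)}$ edges, and an isolated vertex is selected in the next round. By Lemma \ref{luby} and Markov's inequality, if $C$ is large enough, then with high probability the eligible paths that are never deleted cover at most $n/L^{32}$ vertices. Assume that this holds in every phase.

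Let $Z$ be the set of vertices on these paths and on the selected paths. Then \emph{every eligible path meets $Z$}. Let $u$ and $u'$ be the numbers of uncovered vertices on each side before and after the phase. On each side, at least $u'-n/L^{32}$ vertices outside $Z$ are uncovered.

In phase $0$, no edge joins two vertices outside $Z$. By $(P)$, this gives $u'\le2n/L^{1/4}$.

Now take a later phase, with $n/L^{30}\le u\le2n/L^{1/4}$, and let $M$ be the matching at its start. We claim that $u'\le2u/L^{1/4}$. Suppose not. Let $S_i$ be the set of vertices of $X$ that can be reached from uncovered vertices of $X$ by $M$-alternating paths that avoid $Z$ and contain at most $i$ edges of $M$. Then $|S_0|\ge u/L^{1/4}\ge n/L^{31}$, while $|Z|\le3ru$.

For $i<r$, every vertex of $N_B(S_i)\setminus Z$ is covered by $M$, since otherwise some eligible path would avoid $Z$. Its partner is also outside $Z$, because an augmenting path contains both ends of an edge of $M$ or neither. So by $(P)$,
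\[
|S_{i+1}|\ge|N_B(S_i)|-3ru\ge\min\bigl\{L^{1/3}|S_i|,\ |X|/2\bigr\}.
\]
Therefore $|S_{93}|\ge|X|/2$. The corresponding subset of $Y$ is equally large, and by $(P)$ some edge joins the two sets. This yields an augmenting path that avoids $Z$ and has at most $187\le r$ vertices on each side, a contradiction.

Thus each later phase divides $u$ by at least $L^{1/5}$, until $u<n/L^{30}$. So $150$ phases are enough.
\end{proof}

\subsection{Probability of failure of \emph{PRE2}}

\begin{lemma}\label{connect}
With high probability, the table built in Step 1 of \emph{PRE2} has the following properties for both types of connector. If $u$ and $v$ are independent and uniform on $V$, then:
\begin{itemize}
\item[(a)] a connector from $u$ to $v$ is stored with probability $1-o(1)$;
\item[(b)] for every vertex $w$, the probability that one is stored and contains $w$ is $O(L^2/n)$.
\end{itemize}
\end{lemma}

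\begin{proof}
The maps $\varphi_j$ are injective, so a connector through $w$ is determined by its word and the position of $w$ in it. There are thus at most $(\ell+1)2^\ell=O(nL^2)$ such connectors, and (b) always holds.

For (a), by Markov's inequality it suffices to show that two fixed distinct vertices $u,v$ have a connector with probability $1-o(1)$. By Lemma \ref{match}, we may take $\varphi_1,\dots,\varphi_4$ to be independent uniformly random matchings of fixed sizes, each missing at most $n/L^{30}$ vertices on each side.

Write $\ell=2h+1$. Explore the binary tree of walks that start at $u$ and follow the first $h$ letters of a word. Then explore the binary tree of walks that start at $v$ and follow the last $h$ letters backwards. Stop a branch when the required value is undefined, and make no further query at a vertex once it has appeared twice.

Consecutive steps use different maps, so no query has an answer that is known from earlier ones. There are at most $2^{h+2}=O(\sqrt{nL})$ queries. Each answer is undefined with probability $O(L^{-30})$, and equals any given vertex with probability $O(1/n)$.

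Call one of the $2\cdot2^h$ potential branches \emph{good} if it is completed and each of its vertices appears only once in the whole exploration. A given branch fails to be good with probability
\[
O\bigl(hL^{-30}+h2^h/n\bigr)=o(1).
\]
So, by Markov's inequality, with probability $1-o(1)$ each tree has at least $2^{h-1}$ good branches.

Let $\psi$ be one of the two maps allowed at step $h+1$, inverted if the type requires it. The ends of the good branches were reached at steps $h$ and $h+2$, which use the other two maps, and they appear nowhere else. Hence nothing is known about $\psi$ or $\psi^{-1}$ at these vertices. Query $\psi$ at the ends of the good branches from $u$, one at a time. Until the first success, each answer is the end of a good branch from $v$ with probability at least $2^{h-2}/n$, and any such answer completes a connector. The probability of no success is at most
\[
\exp\bigl(-2^{2h-3}/n\bigr)=\exp\bigl(-2^{\ell-4}/n\bigr)\le e^{-L/16}.\qedhere
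\]
\end{proof}

\begin{lemma}\label{pre2}
\emph{PRE2} fails with probability $o(1)$, and the router has at most $L^8t=o(n)$ vertices.
\end{lemma}

\begin{proof}
There are at most $L^5t$ pieces, so each of Steps 3--5 makes at most $L^6t$ requests. Each request has $d$ candidates, of at most $\ell+1$ vertices each. Thus all candidates of Steps 2--5, together with $\SMALL$ and the ends of $F$, cover at most $L^8t\le n/L^3$ vertices.

In Step 2, a candidate therefore loses with conditional probability at most $L^{-3}$. For Steps 3--5, fix a table satisfying Lemma \ref{connect}; it depends only on blocks $1$--$4$ and on the random choices of \emph{MATCH}. Each candidate is determined by two entries that were not used before. By \eqref{iid}, its conditional probability of losing is at most
\[
o(1)+O(L^2/n)\cdot n/L^3=o(1).
\]
By Lemma \ref{contest}, with high probability every group of candidates has a winner.
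\end{proof}

\subsection{Probability of failure of \emph{PRE3}}

Fix the outcome of \emph{PRE2}. Blocks $9$ and $10$ have not been read so far.

\begin{lemma}\label{cover}
With high probability, Step 1 of \emph{PRE3} succeeds, there are at most $3n/L^{30}$ loose starts and finishes, and all but $o(n)$ vertices are inner vertices of donors.
\end{lemma}

\begin{proof}
Complete $\varphi$ at random to a bijection from $X$ to $Y$, and identify each main out-port with the in-port of the same number. By Lemma \ref{match}, we obtain a uniformly random permutation of at most $n$ points, $t/2$ of which are ports. The probability that some $L^{13}$ distinct consecutive points on one of its cycles include no port is at most
\[
n\bigl(1-t/(2n)\bigr)^{L^{13}-1}\le ne^{-L^2/5}=o(1).
\]
So with high probability no path or cycle of $\varphi$ is too long. The permutation has at most $L+1$ cycles in expectation, and hence at most $L^2$ with high probability.

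Each loose start or finish comes from an uncovered vertex, an opened cycle, or an arc of $F$. Their number is therefore at most
\[
2n/L^{30}+2L^2+2n^{0.9}\le3n/L^{30}.
\]
Every path other than a donor has a loose start or finish, so these paths cover $O(n/L^{17})$ vertices. The ends of the donors lie in the router, which has $o(n)$ vertices.
\end{proof}

\begin{lemma}\label{rotate}
Given the conclusions of Lemma \ref{cover}, Steps 2 and 3 of \emph{PRE3} fail with probability $n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
The nodes other than the roots lie on distinct donors, and the roots lie on none. A vertex that is the root of two trees uses a different list for each. So no block is read twice, and by \eqref{iid} each entry is uniform on $V$, independently of those before it. The total number of entries read is at most
\[
(3n/L^{30})\cdot2d^{14}\le n/L^{16}.
\]
The donors named by these entries cover at most $2n/L^3$ vertices. Hence, in Step 2, each candidate loses with conditional probability $o(1)$. Apply Lemma \ref{contest} to each of the $13$ levels. With probability $1-n^{-\omega(1)}$, every tree has at least $(d/2)^{13}$ nodes at depth $13$.

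In Step 3, each tree then reads $\Omega(L^{14})$ entries. At any moment, at least $t/2-1-n/L^{16}\ge t/3$ spare ports of each kind have not yet been named. So each entry wins with conditional probability at least $t/(3n)\ge1/(6L^{11})$. A given tree has no winner with probability $\exp(-\Omega(L^3))$, and we take a union bound over the trees.
\end{proof}

\begin{lemma}\label{route}
Step 5 of \emph{PRE3} fails with probability $n^{-\omega(1)}$.
\end{lemma}

\begin{proof}
Different demands have different in-ports and different out-ports. Fix a group of butterflies, and a vertex $(j,y)$ of one of them with $j\le m$. A route from $(0,w)$ in that butterfly visits $(j,y)$ only if $w$ agrees with $y$ in the last $m-j$ coordinates, and $z$ agrees with $y$ in the first $j$. At most $2^j$ demands satisfy the first condition, and each of them visits the vertex with probability $2^{-j}L^{-2}$. So the expected number of routes through the vertex is at most $L^{-2}$. The same bound holds for $j>m$, by considering $w'$ instead of $w$.

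Given its own route in a group, a demand therefore meets another route there with probability at most $(2m+1)/L^2\le4/L$. The groups are independent, so some demand is blocked in all of them with probability at most $t(4/L)^L=n^{-\omega(1)}$.
\end{proof}

Lemmas \ref{sound}, \ref{time}, \ref{pre1} and \ref{pre2}--\ref{route} together prove Theorem \ref{main}.

\subsection{Unknown density and the hitting time}

\begin{proof}[Proof of Theorem \ref{hitting}]
Run \emph{PRE} in parallel for every $p'\in[0,1]$ that is a multiple of $n^{-3}$, and return the answer of the first copy that does not fail. By Lemma \ref{sound}, this answer is correct. If $|p-p'|\le n^{-3}$, then the two input distributions are within total variation distance $1/n$. So the probability of failure is $o(1)$, uniformly in $p$.

Let $G_*$ be the first member of the process with no deficient vertex, and let $K$ be the number of potential edges. Put $k_0=n(L+\ln L)/2$ for graphs and $k_0=nL$ for digraphs. For $H$ with $k$ edges and no deficient vertex, let $c(H)$ be the number of edges whose removal creates a deficient vertex. Then
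\[
\Pr[G_*=H]=\frac{c(H)}{k}\binom Kk^{-1}.
\]

Fix $\varepsilon>0$. There is a constant $A$ such that $G_*$ has between $k_0-An$ and $k_0+An$ edges with probability at least $1-\varepsilon$. After $k_0-An$ steps, the expected number of vertices of degree at most $2$ (for digraphs, of in-degree or out-degree at most $1$) is $O(L)$. If $G_*$ comes later than this, then $c(G_*)$ is at most twice the number of such vertices. Hence there is a constant $A'$ such that, with probability at least $1-2\varepsilon$, $G_*$ belongs to the class $\mathcal H$ of those $H$ with $|k-k_0|\le An$ and $c(H)\le A'L$.

Now choose $p$ so that $Kp$ is uniform on $[k_0-2An,k_0+2An]$, and let $G'$ be the random graph or digraph with edge probability $p$. The algorithm fails on $G'$ with probability $o(1)$. For $H\in\mathcal H$, all but an $o(1)$ fraction of the integral
\[
\int_0^1p^k(1-p)^{K-k}\,dp=\frac1{K+1}\binom Kk^{-1}
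\]
comes from the range $|Kp-k|\le An$. Therefore
\[
\Pr[G'=H]=\frac{1+o(1)}{4An}\binom Kk^{-1}.
\]
Since $k=\Theta(nL)$, it follows that $\Pr[G_*=H]=O(\Pr[G'=H])$ uniformly on $\mathcal H$. So the algorithm fails on $G_*$ with probability at most $2\varepsilon+o(1)$. When it does not fail it returns a Hamilton cycle, because $G_*$ has no deficient vertex.
\end{proof}

\subsection{An exact algorithm}

\begin{proof}[Proof of Theorem \ref{exact}]
We use the following result from \cite[Section 4]{AK}. The sequential algorithm consisting of \emph{CRE2}, followed on failure by \emph{CRE3}, always finds a Hamilton cycle or determines that there is none. Its running time is at most $n^c+Y(G)$, where $c$ is an absolute constant and $\mathbb E[Y(G)]=O(1)$ for $G\sim G(n,p)$ with $p\ge70n^{-1/2}$. Here $Y$ is the time spent on the exhaustive search around the vertices of small degree and on \emph{CRE3}.

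Let $p'=1-(1-2L/n)^{L^2}$, so that $p'\le p$. Independently for each edge of $G$, with probability $p'/p$ give the edge a random set of colours from $[L^2]$. This set contains each colour independently with probability $2L/n$, conditioned on being nonempty. The colour classes are then $L^2$ independent copies of $G(n,2L/n)$ inside $G$.

Run \emph{PRE} on all of them in parallel. If no Hamilton cycle is found, run the sequential algorithm on $G$. Each copy yields a Hamilton cycle with probability at least $1/2$. So, even allowing for the finite precision of the random choices, the sequential algorithm is called with probability at most $n^{-c}$. The expected time is at most
\[
O(\log\log n)+n^{-c}\cdot n^c+\mathbb E[Y(G)]=O(\log\log n).\qedhere
\]
\end{proof}

\section{Concluding remarks}\label{sec-rem}

A Hamilton cycle can thus be found in time $O(\log\log n)$ from the moment it appears in a random graph or digraph. This is far less than the time needed to check that an arbitrary array of successors describes a single cycle.

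We do not prove a matching lower bound. The bound $\log\log n$ arises from following paths of polylogarithmic length and from the Luby rounds in \emph{MATCH}. Paths of unbounded length seem hard to avoid, since at the threshold a typical vertex lies on no cycle of length $o(\log n/\log\log n)$. We do not know how to rule out even constant time.

The number of processors in Theorem \ref{main} is within a polylogarithmic factor of the size of the adjacency matrix. The algorithm is not work-optimal, and for constant $p$ the algorithm of \cite{MS} is both faster and more economical. If the input is given by adjacency lists, the expensive part of \emph{PRE} is the search for connectors. Can $n\log^{O(1)}n$ processors achieve the same running time?

Finally, the parallel part of the proof of Theorem \ref{exact} needs only $p\ge2L^3/n$. The stronger assumption comes from the sequential algorithm placed behind it. It would be interesting to obtain an always correct algorithm with expected parallel time $O(\log\log n)$ at the threshold itself.

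\end{document}
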